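\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{An Elementary Proof for Sets in Almost General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mili\'cevi\'c proved that, for every fixed $d\ge2$, there are $n$ points in $\R^d$ with no $d+2$ on a hyperplane, all of whose subsets in general position have size $o(n)$. Earlier proofs rely on the density Hales--Jewett theorem or on the hypergraph container theorem. We give a short proof from first principles, which uses nothing deeper than the inequalities of Cauchy--Schwarz and Markov. It treats all dimensions at once, including the plane, and it saves a power of $n$.
\end{abstract}

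\section{Introduction}

Call a subset of $\R^d$ \emph{in general position} if every hyperplane contains at most $d$ of its points, and \emph{in almost general position} if every hyperplane contains at most $d+1$. We write $\alpha(n,d)$ for the largest number of points in general position that can always be selected from $n$ points in almost general position in $\R^d$. The problem of estimating $\alpha(n,2)$ is due to Erd\H{o}s~\cite{Erdos}, and F\"uredi~\cite{Furedi} showed that $\alpha(n,2)=o(n)$. Cardinal, T\'oth and Wood~\cite{CTW} obtained the same bound for $d=3$ and asked about larger $d$. Mili\'cevi\'c~\cite{Mil} settled their question.

\begin{theorem}[Mili\'cevi\'c]\label{main}
Let $d\ge2$ be fixed. Then $\alpha(n,d)=o(n)$ as $n\to\infty$.
\end{theorem}

His proof, like F\"uredi's, rests on the density Hales--Jewett theorem~\cite{FK}. In certain dimensions he also saved a power of $\log n$. Later, Balogh and Solymosi~\cite{BS} proved that $\alpha(n,2)\le n^{5/6+o(1)}$, and for $d\ge3$ Suk and Zeng~\cite{SZ} obtained the exponents $\frac12+\frac1{2d}+o(1)$ for odd $d$ and $\frac12+\frac1{d-1}+o(1)$ for even $d$. Each of these two papers proves a supersaturation lemma for the grid and then repeatedly applies the hypergraph container theorem~\cite{BMS,ST}.

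Our aim is a proof of Theorem~\ref{main} that needs neither of these two general theorems. It gives the following stronger statement at no extra cost.

\begin{theorem}\label{power}
For every $d\ge2$ there is $c=c(d)>0$ such that $\alpha(n,d)=O_d(n^{1-c})$.
\end{theorem}

For fixed $d$ and large $n$, this also contains the logarithmic saving of~\cite{Mil}. Our exponent is much weaker than those of~\cite{BS,SZ}. The contribution is the proof, which uses none of the cited results.

Several of its ideas come from earlier work. Passing to $\R^d$ by a generic polynomial map is the idea of~\cite{Mil}. We replace the analysis of incident sets given there by a classical interpolation argument for the Veronese map (see, for example,~\cite{KS,DLP}). Taking a random subset of a grid and deleting points, and the way we count lines in the grid, follow~\cite{BS}. As in~\cite{SZ}, the grid has large dimension, so that crude estimates suffice.

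The new step is Lemma~\ref{count}. It belongs to the method of Kleitman and Winston~\cite{KW}, in which a set is located by means of a small subset of itself. Its induction with capped degrees is modelled on proofs of the container theorem~\cite{BMS,ST}; the closest is the short proof of Nenadov and Pham~\cite{NP}. The simplification comes from working with whole lines instead of collinear tuples, and from choosing the small subset to maximize one explicit function. There is then no algorithm to analyse, no codegrees to track and no repeated shrinking of containers, and a single use of Cauchy--Schwarz takes the place of supersaturation. Hoshen and Samotij~\cite{HS} recently removed containers from the related problem of $\varepsilon$-nets for lines by a different argument, in which the number of points on a line grows with $n$.

\subsection{Organization of the paper}
Section~2 describes the plan. Section~3 constructs the map to $\R^d$, and Section~4 proves the counting lemma. Both theorems are deduced in Section~5.

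\section{Motivation and outline}

A generic polynomial map of degree $d-1$ into $\R^d$ sends $d+1$ points into a hyperplane exactly when they are collinear. It is therefore enough to find, in any dimension, a set with no $d+2$ collinear points in which every large subset has $d+1$ collinear points.

Suppose that each point of some configuration lies on $M^d$ lines, whose sizes are large but tiny compared with $M$. Keep each point with a probability $p$ somewhat above $1/M$. Then $M^dp^d$ is large and $M^dp^{d+1}$ is small. So we expect many $(d+1)$-tuples to survive on these lines, and so few $(d+2)$-tuples that we can destroy them by deleting points.

To exclude large subsets with at most $d$ points on each line, we count such sets and take a union bound. The count is by induction. Suppose that each point is on $M^j$ lines and that $I$ has at most $j$ points on each. We find a small set $T\subset I$ such that, apart from a small exceptional set determined by $T$, every point of $I$ is on at least $M^{j-1}$ lines that meet $T$. On each of those lines $I\setminus T$ has at most $j-1$ points, so we face the same problem with $j-1$ in place of $j$.

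\section{Polynomial maps and cohyperplanar sets}

\begin{lemma}\label{map}
Let $d\ge2$ and let $X\subset\R^r$ be finite. There is an injection $f:X\to\R^d$ such that $d+1$ distinct points of $X$ are collinear if and only if their images lie on a hyperplane.
\end{lemma}

\begin{proof}
We take $f=(f_1,\dots,f_d)$, where the $f_i$ are polynomials on $\R^r$ of degree at most $d-1$. Restricted to a line, the $d+1$ functions $1,f_1,\dots,f_d$ are polynomials of degree at most $d-1$ in one variable, so they are linearly dependent. Hence every such $f$ maps each line into a hyperplane.

Now let $x_0,\dots,x_d\in X$ be distinct and not collinear. For each $i$, some two of the other points span a line that misses $x_i$. Choose an affine function vanishing on this line and, for each of the remaining $d-2$ points, an affine function vanishing at that point, all of them equal to $1$ at $x_i$. Their product $g_i$ has degree at most $d-1$, equals $1$ at $x_i$ and vanishes at the other $d$ points. Thus
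\[
\det\bigl(f(x_1)-f(x_0),\dots,f(x_d)-f(x_0)\bigr)
\]
equals $1$ when $f=(g_1,\dots,g_d)$, and so it is a non-zero polynomial in the coefficients of $f$. Since $d-1\ge1$, so is $f_1(x)-f_1(y)$ for distinct $x,y\in X$. Choose the coefficients so that none of these finitely many polynomials vanishes.
\end{proof}

\section{Systems of blocks and their sparse sets}

In this section we fix integers $N\ge1$, $M\ge2$ and $q\ge e^9$, and put $p=q/M$. For an integer $j\ge0$, a \emph{$j$-system} consists of a set $U$ of at most $N$ points and a family $\B$ of subsets of $U$, called \emph{blocks}, such that
\begin{itemize}
\item there are at most $(M/q)^jN$ blocks,
\item every point lies in at least $M^j$ blocks,
\item two distinct points lie together in at most one block.
\end{itemize}
Blocks with at most one point may be repeated, and are counted with multiplicity. A set $I\subset U$ is \emph{sparse} if it has at most $j$ points in each block.

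\begin{lemma}\label{count}
In every $j$-system,
\[
\sum_{I\text{ sparse}}p^{|I|}\le q^{2jN/M}.
\]
\end{lemma}

\begin{proof}
We use induction on $j$. If $j=0$, only the empty set is sparse. Let $j\ge1$. Deleting points from blocks keeps sparse sets sparse, so we may assume that every point lies in exactly $M^j$ blocks.

For $T\subset U$, let $\B_T$ be the family of blocks that meet $T$, and let $\deg_T(y)$ be the number of these that contain $y$. Define
\begin{align*}
\Phi(T)&=\sum_{y\in U}\min\{\deg_T(y),M^{j-1}\}-M^jq^{j-1}|T|,\\
U_T&=\{y\in U\setminus T:\ \deg_T(y)\ge M^{j-1}\},\\
C_T&=\{x\in U\setminus(T\cup U_T):\ \Phi(T\cup\{x\})\le\Phi(T)\}.
\end{align*}

\emph{The set $C=C_T$ has at most $8N/q$ points.} Let $x\in C$. Adding $x$ to $T$ lowers no term of the sum in $\Phi$, and it raises by one the term of each other point of $C$ that shares with $x$ a block outside $\B_T$. So there are at most $M^jq^{j-1}$ such points. Each shares only one block with $x$, and hence
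\[
\sum_{B\notin\B_T,\ x\in B}|B\cap C|\le M^jq^{j-1}+M^j\le2M^jq^{j-1}.
\]
Summing over $x\in C$ gives $\sum_{B\notin\B_T}|B\cap C|^2\le2M^jq^{j-1}|C|$. On the other hand, each point of $C$ lies in at least $M^j-M^{j-1}\ge M^j/2$ blocks outside $\B_T$. By Cauchy--Schwarz,
\[
\Bigl(\frac{M^j|C|}{2}\Bigr)^2\le\Bigl(\sum_{B\notin\B_T}|B\cap C|\Bigr)^2\le\Bigl(\frac Mq\Bigr)^jN\cdot2M^jq^{j-1}|C|,
\]
which gives $|C|\le8N/q$.

\medskip
\emph{Splitting a sparse set.} Given a sparse set $I$, choose $T\subset I$ with $\Phi(T)$ as large as possible. By this choice, $I$ is the disjoint union of $T$, $I\cap C_T$ and $I\cap U_T$. Since $\Phi(T)\ge\Phi(\emptyset)=0$, we have $M^jq^{j-1}|T|\le M^{j-1}N$. Therefore
\[
|T|\le N/M\qquad\text{and}\qquad|\B_T|\le M^j|T|\le(M/q)^{j-1}N.
\]
So the sets $B\cap U_T$, for $B\in\B_T$, form a $(j-1)$-system on $U_T$, which depends only on $T$. The set $I\cap U_T$ is sparse in this system, because every $B\in\B_T$ contains a point of $T\subset I\setminus U_T$.

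\medskip
\emph{Summing over the three parts.} The sets $T$ that occur satisfy
\[
\sum_Tp^{|T|}\le q^{N/M}\sum_{T\subset U}M^{-|T|}\le q^{N/M}(1+1/M)^N\le(eq)^{N/M}.
\]
For each such $T$, the subsets of $C_T$ contribute a factor $(1+p)^{|C_T|}\le e^{8N/M}$. By induction, the sparse subsets of $U_T$ contribute a factor at most $q^{2(j-1)N/M}$. The required sum is thus at most
\[
(e^9q)^{N/M}q^{2(j-1)N/M}\le q^{2jN/M}.\qedhere
\]
\end{proof}

\section{Proof of $\alpha(n,d)=O_d(n^{1-c})$}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{power}]
Let $r=(d+1)^2$ and let $q\ge e^9$ be a power of $2$. Put
\[
s=rq^d,\qquad h=q^{d+1}s^{r+d},\qquad m=sh,\qquad M=h^{d+2},\qquad p=q/M.
\]
We work in the grid $U=[m]^r$, where $[m]=\{1,\dots,m\}$. It has $N=m^r$ points. Since $(d+1)(d+2)=r+d+1$, the choice of $h$ gives
\begin{equation}\label{choice}
p^{d+1}Nm^d=\frac{q^{d+1}(sh)^{r+d}}{h^{r+d+1}}=1.
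\end{equation}

\emph{The grid is a $d$-system.} The vectors $v\in\{h\}\times[h]^{r-1}$ are pairwise non-parallel, and there are $h^{r-1}=M^d$ of them. As blocks we take the non-empty intersections of $U$ with lines in these directions. Every point lies in $M^d$ blocks, and two points lie in at most one. Each block in direction $v$ contains a point $x$ with $x-v\notin U$, and such a point has a coordinate at most $h$. Hence each direction gives at most $rhm^{r-1}=N/q^d$ blocks, as required.

\medskip
\emph{A random subset.} Consider the integers
\[
n=\frac{pN}{4}\qquad\text{and}\qquad t=\frac{3dN}{M}\log_2q=\frac{12d\log_2q}{q}\,n.
\]
Let $R$ be a uniformly random subset of $U$ of size $2n$. A given set of $k$ points lies in $R$ with probability at most $(2n/N)^k=(p/2)^k$.

Two points determine a line, and every line contains at most $m$ points of $U$. So $U$ has at most $N^2m^d$ collinear subsets of size $d+2$. By~\eqref{choice}, the expected number of these inside $R$ is at most
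\[
N^2m^d(p/2)^{d+2}=pN/2^{d+2}\le n/4.
\]
A set with no $d+1$ collinear points is sparse. By Lemma~\ref{count}, the expected number of such sets of size $t$ inside $R$ is at most
\[
2^{-t}\sum_{I\text{ sparse}}p^{|I|}\le q^{-3dN/M}q^{2dN/M}\le1/4.
\]
By Markov's inequality, some $R$ contains at most $n$ sets of the first kind and none of the second. Delete $n$ points from this $R$, including one from each set of the first kind. We are left with a set $X$ of $n$ points, no $d+2$ of them collinear, such that any $t$ of them include $d+1$ collinear points.

\medskip
\emph{Passing to $\R^d$.} Let $f$ be given by Lemma~\ref{map}. Suppose that $d+2$ points of $X$ have their images on a hyperplane. Then any $d+1$ of them are collinear. Two such subsets share $d\ge2$ points, so all $d+2$ points are collinear, a contradiction. Thus $f(X)$ is a set of $n$ points in almost general position. Any $t$ of its points include $d+1$ on a hyperplane, and so
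\[
\alpha(n,d)<t=\frac{12d\log_2q}{q}\,n.
\]

Finally, $n=Kq^A$ for positive constants $K$ and $A$ depending only on $d$. Hence $\alpha(n,d)=O_d(n^{1-1/A}\log n)$ for $n$ in a geometric progression of ratio $2^A$. Subsets of a set in almost general position are in almost general position, so $\alpha(n,d)$ is non-decreasing in $n$. The bound therefore holds for all $n\ge2$, and we may take $c=1/(2A)$.
\end{proof}

\section{Conclusion}

The parameters were chosen to make the proof easy to check, and the resulting $c(d)$ is only of order $d^{-5}$. For good exponents one should turn to~\cite{BS,SZ}. Like the sets in those papers, ours come from a random subset of a grid. The sets in~\cite{Furedi,Mil} are images of a whole grid, but their analysis in general dimension needs the density Hales--Jewett theorem. It would be interesting to have both advantages at once.

\begin{question}
Is there an explicit family of sets with no four collinear points for which an equally elementary argument shows that every subset of fixed positive density eventually contains three collinear points?
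\end{question}

\end{document}
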